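\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
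\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Arithmetic of complete intersection liaison classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification:} 13C40, 14M06, 11E04.}

\begin{abstract}
We prove that complete intersection liaison in codimension at least three does not descend along field extensions, and that it violates the Hasse principle. Consequently, no module-valued invariant compatible with field extension can classify CI-liaison classes as Rao's invariant does in codimension two. These results come from a complete classification of the liaison classes of a family of non-licci sets of points in $\PP^3$, by means of finite length modules carrying a quadratic form. For instance, general sets of eleven points form a single class over an algebraically closed field of characteristic zero, while over an arbitrary field of characteristic zero their classes correspond to conics.
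\end{abstract}

\maketitle

\section{Introduction}

Ideals $I$ and $J$ in a Gorenstein local ring are directly linked when $I=(\underline\alpha):J$ and $J=(\underline\alpha):I$ for some regular sequence $\underline\alpha$. Chains of direct links define the {\em (CI-)liaison classes}, and homogeneous regular sequences give the same notion for projective schemes. In codimension two these classes are understood. By Rao's theorem and its extensions \cite{R,N,H}, two subschemes are joined by an even number of links exactly when certain graded modules attached to them are stably equivalent.

In higher codimension, finding enough invariants to characterize a class has long been a problem (see \cite{MN}). Among the known obstructions to being linked are the numerical conditions of Huneke and Ulrich \cite{HU1}, the modules $H^i_{\fm}(\omega\otimes I)$ of \cite{KMMNP}, and the ideal $\int I$ with which Johnson and Mantero \cite{JM} produced large families of distinct classes. In codimension three, Guerrieri, Ni and Weyman \cite{GNW} used Kac--Moody Lie algebras to describe the {\em licci} ideals, those in the class of a complete intersection. Far less is known about when two non-licci ideals are linked.

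In this paper we show that the answer depends on the arithmetic of the ground field. Let $e_0,\dots,e_3$ be the standard basis, take the ten points $e_i$ and $e_i+e_j$ of $\PP^3$, and add as an eleventh point
$$\text{either}\quad (1:1:1:1)\qquad\text{or}\quad (4:1:1:1).$$
We prove that, over a field of characteristic zero, the two resulting sets lie in the same liaison class {\em if and only if $-1$ is a sum of two squares} (Example~\ref{explicit}). So they are linked over $\CC$ but not over $\RR$, even if one allows inhomogeneous links in the power series ring. The same happens in every codimension at least three (Theorem~\ref{descent}).

Huneke and Ulrich proved that the licci property descends along flat local extensions \cite[2.12]{HU2}; we thus see that their theorem does not extend to the other liaison classes. Moreover, stable equivalence of modules does descend. Hence Rao's theorem has no module-theoretic analogue for CI-liaison in codimension three or more that is compatible with field extension (Corollary~\ref{norao}). We also show that every quadratic form of dimension at least three occurs as a liaison invariant (Corollary~\ref{forms}), and that two sets of points can be linked over every completion of $\QQ$ without being linked over $\QQ$ (Theorem~\ref{hasse}).

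These statements are consequences of a classification. We single out the {\em balanced} sets of points in $\PP^3$, which lie on the boundary of the numerical range of \cite[5.13]{HU1}. To each of them we attach a graded module of finite length with a nondegenerate symmetric bilinear form. Up to similarity this pair is a complete invariant of the liaison class, and we determine exactly which pairs occur (Theorem~\ref{main}). Over an algebraically closed field the module alone suffices, so it is the form that records the arithmetic. Eleven points with no ten on a quadric are balanced, and their invariant is a ternary quadratic form (Theorem~\ref{eleven}). For comparison, eleven general points are in the Gorenstein liaison class of a complete intersection over an algebraically closed field \cite{EHS}.

The proof has three parts. In Section 2 we deform an arbitrary chain of links into a chain of general links of least degree. The principle that general links control all others is due to Huneke and Ulrich \cite{HU1,HU2}; what we add is a version that keeps track of the ground field. In Section 3 the residue theorem shows that general links preserve our invariant. The form that appears there is a graded case of the self-duality of $H^0_\fm$ for almost complete intersections of dimension one, studied by van Straten and Warmt \cite{vSW}. In Section 4 we prove completeness by realizing balanced sets as the Lagrangian degeneracy loci of Eisenbud, Popescu and Walter \cite{EPW}. The idea of moving through a liaison class by an orthogonal group was suggested by the diagrams of type $D$ in \cite{GNW}, but no result of that paper is used. Section 5 contains the applications.

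\section{Preliminaries}

All fields have characteristic zero. We write $k$ for the ground field and $S=k[x_0,\dots,x_3]$, and a subscript denotes extension of scalars. Links are always by complete intersections defined over the field under consideration. We call two ideals or schemes {\em linked} if they lie in the same liaison class, and {\em evenly linked} if an even number of direct links joins them. A {\em set of points} is a nonempty reduced finite subscheme; its points need not be rational. A {\em general} choice is a rational point of a suitable dense open subset. We abbreviate Cohen--Macaulay to CM.

Fix an integer $c\ge3$, and let
$$T=S[y_1,\dots,y_{c-3}],\qquad R=k[[x_0,\dots,x_3,y_1,\dots,y_{c-3}]].$$
For a finite subscheme $Z\subseteq\PP^3$ with saturated ideal $I_Z$, let $J_Z=(I_Z,\underline y)\subseteq T$. This is the ideal of $Z$ in $\PP^c$, and it is CM of height $c$.

We begin with a standard fact.

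\begin{lem}\label{deform}
Let $Q$ be a Gorenstein local ring, $\fa$ a CM ideal of height $c$, and $s$ a nonunit that is regular on $Q$ and on $Q/\fa$. Let $\underline\alpha$ be $c$ elements of $\fa$ that form a regular sequence modulo $s$. Then $Q/(\underline\alpha:\fa)$ is CM or zero, $s$ is regular on it, and the formation of $\underline\alpha:\fa$ commutes with reduction modulo $s$.
\end{lem}
\begin{proof}
The first assertion is in \cite{PS}. The element $s$ is regular on $Q/(\underline\alpha)$, and $Q/(\underline\alpha:\fa)$ embeds in a direct sum of copies of this ring. Finally $(\underline\alpha:\fa)/(\underline\alpha)=\Hom(Q/\fa,Q/(\underline\alpha))$. This commutes with reduction modulo $s$, because $Q/\fa$ is a maximal CM module over the Gorenstein ring $Q/(\underline\alpha)$.
\end{proof}

For an ideal $\fa$ of a local ring, $\fa^*$ denotes its ideal of initial forms.

\begin{lem}\label{initial}
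Let $(Q,\mathfrak n)$ be a regular local ring and $\fa$ an ideal such that $\fa^*$ is CM of height $c$. If the initial forms of $\alpha_1,\dots,\alpha_c\in\fa$ are a regular sequence, then $(\underline\alpha:\fa)^*=\underline\alpha^*:\fa^*$.
\end{lem}
\begin{proof}
Let $\widetilde Q=Q[\mathfrak n s^{-1},s]$ be the extended Rees algebra, so that $\widetilde Q/(s)=\gr Q$. The ideal $\widetilde\fa=\fa Q[s^{\pm1}]\cap\widetilde Q$ is $s$-saturated and reduces to $\fa^*$ modulo $s$. Put $\widetilde\alpha_i=\alpha_is^{-\operatorname{ord}\alpha_i}$. We apply Lemma~\ref{deform} at the homogeneous maximal ideal of $\widetilde Q$. It shows that $\underline{\widetilde\alpha}:\widetilde\fa$ is $s$-saturated and reduces to $\underline\alpha^*:\fa^*$. After inverting $s$ this ideal is generated by $\underline\alpha:\fa$. Hence it equals $(\underline\alpha:\fa)^\sim$, which reduces to $(\underline\alpha:\fa)^*$.
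\end{proof}

Let $\fo=k[[t]]$, $K=k((t))$, $\cR=R[[t]]$ and $P=(\underline x,\underline y)\cR$. The regular local ring $\cR_P$ has residue field $K$ and associated graded ring $T_K$. A {\em deformation} of an $R$-ideal $\fb$ is an $\cR$-ideal $\fB$ that reduces to $\fb$ modulo $t$ and is such that $t$ is regular on $\cR/\fB$.

The next result replaces arbitrary links by general links of least degree.

\begin{prop}\label{general}
Let $d\ge2$, and let $\cC_0,\cC_1$ be collections of finite subschemes of $\PP^3_K$. Assume that for every $Y\in\cC_i$ the ideal $I_Y$ has initial degree $d$, and three general forms in $(I_Y)_d$ link $Y$ directly to a member of $\cC_{1-i}$.

Let $Z\subseteq\PP^3_k$ satisfy $Z_K\in\cC_0$, and let $\fb$ be obtained from $J_ZR$ by $e$ direct links. Then $\fb$ has a deformation $\fB\subseteq P$ with $(\fB_P)^*=J_Y$ for some $Y\in\cC_i$, where $i\equiv e\pmod 2$.
\end{prop}
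\begin{proof}
For $e=0$ take $\fB=J_Z\cR$. Suppose that $\fB$ and $Y$ have been found for $\fb$, and let $\fb'=\underline\alpha:\fb$ be the next link. Note that $\fb$, and hence $\fB$, is CM of height $c$.

Choose $g_1,\dots,g_N\in\fB$ whose initial forms in $\cR_P$ generate $J_Y$ and are, in this order, nonzero multiples of $y_1,\dots,y_{c-3}$, a basis of $(I_Y)_d$, and forms of higher degree. Then the $g_l$ generate $\fB_P$. Lift $\underline\alpha$ to a column $a$ with entries in $\fB$, and write $a=\mathsf Ag$ with a matrix $\mathsf A$ over $\cR_P$. For each $c\times N$ matrix $\mathsf D$ over $k$, the column $a'=a+t\mathsf Dg$ is another lift of $\underline\alpha$ with entries in $\fB$. The residues of the matrices $\mathsf A+t\mathsf D$ are Zariski dense in the space of matrices over $K$, because $k$ is infinite. So we may assume that this residue is general.

Row operations over $\cR_P$ then turn the first $c-3$ columns into an identity block above a zero block. Thus $(a')_P$ is generated by $c$ elements whose initial forms are multiples of $y_1,\dots,y_{c-3}$ and three general forms $f_1,f_2,f_3\in(I_Y)_d$. By Lemma~\ref{deform}, $\fB'=a':\fB$ is a deformation of $\fb'$. By Lemma~\ref{initial},
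$$(\fB'_P)^*=(\underline y,f_1,f_2,f_3):J_Y=J_{Y'}$$
with $Y'\in\cC_{1-i}$. In particular $\fB'\subseteq P$.
\end{proof}

To return from $K$ to $k$ we use a theorem of Florence \cite{F} (see also \cite[Theorem 1.1]{FG}): {\em if a torsor under a linear algebraic $k$-group has a $K$-point, then it has a $k$-point.}

\begin{lem}\label{orbits}
Let a linear algebraic $k$-group $G$ act on a $k$-variety $X$, and let $m,m'\in X(k)$. Suppose that some $\mu\in X(\fo)$ satisfies $\mu(0)=m'$ and $\mu_K\in G(K)m$. Suppose also that the same holds with $m$ and $m'$ exchanged. Then $m'\in G(k)m$.
\end{lem}
\begin{proof}
Each of $m,m'$ lies in the orbit closure of the other, so they have the same geometric orbit. This orbit is open in its closure, so $\mu$ factors through it. The orbit map $g\mapsto gm'$ is smooth, and Hensel's lemma gives $\mu\in G(\fo)m'$. Hence the transporter $\{g\mid gm=m'\}$ has a $K$-point. It is a torsor under the stabilizer of $m$, so it has a $k$-point.
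\end{proof}

\section{Liaison of balanced sets of points}

For a set of points $Z\subseteq\PP^3$ we write
$$A=S/I_Z\ \subseteq\ B=\bigoplus_{j\in\mathbb Z}H^0(\cO_Z(j)).$$
The graded canonical module of $A$ is given by $(\omega_A)_{-j}=(B_j/A_j)^*$.

\begin{define}\label{defbal}
The set $Z$ is {\em $d$-balanced}, or simply {\em balanced}, if the following hold.
\begin{enumerate}
\item[(a)] The functionals on $B_{2d-4}$ that vanish on $A_{2d-4}$ are the multiples of one functional $\lambda$, and the pairings $B_j\times B_{2d-4-j}\to k$, $(u,v)\mapsto\lambda(uv)$, are perfect.
\item[(b)] The ideal $I_Z$ is minimally generated by $n\ge5$ forms of degree $d$.
\end{enumerate}
\end{define}

Condition (a) says that the conditions imposed by the geometric points of $Z$ on forms of degree $2d-4$ satisfy exactly one linear relation, and that every point occurs in it. The Hilbert function of $A$ increases strictly until it is constant, so $A_j=B_j$ for $j>2d-4$. Thus the largest shift in the last module of the resolution of $A$ is $2d$, and balanced sets are not licci by \cite[5.13]{HU1}.

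Assume (a), and let $A^\perp\subseteq B$ be the orthogonal of $A$ for the pairing. Then
\begin{equation}\label{perp}
A\subseteq A^\perp\cong\omega_A(4-2d),\qquad A^\perp_j=A_j\quad\text{for } j\le0.
\end{equation}
Dualizing the minimal resolution of $A$ gives
\begin{equation}\label{tordual}
\Tor^S_i(A^\perp,k)_j\cong\big(\Tor^S_{3-i}(A,k)_{2d-j}\big)^*.
\end{equation}
We define
$$M_Z=(A^\perp/A)(d-2),\qquad b_Z(u,v)=\lambda(uv).$$
The form $b_Z$ is nondegenerate and pairs degree $j$ with degree $-j$. By \eqref{perp}, $(M_Z)_j=0$ for $|j|\ge d-2$. Balancedness and the pair $(M_Z,b_Z)$ are compatible with field extension.

\begin{define}
A {\em quadratic module} $(M,b)$ is a graded $S$-module $M$ of finite length with a nondegenerate symmetric $k$-bilinear form $b$, such that $b(M_i,M_j)=0$ for $i+j\neq0$ and $b(su,v)=b(u,sv)$ for $s\in S$. Two quadratic modules are {\em similar} if a graded isomorphism carries one form to a nonzero multiple of the other.

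Let $\beta_{ij}=\dim\Tor_i^S(M,k)_j$ and
$$d(M)=\tfrac12\sum_j(j-2)(\beta_{3j}-\beta_{4j}).$$
We call $(M,b)$ {\em balanced} if $\beta_{2j}=0$ for $j\neq2$, if $\beta_{22}\ge10$, and if $M_j=0$ for $|j|\ge d(M)-2$.
\end{define}

Our main result classifies balanced sets up to liaison.

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] If $Z$ is $d$-balanced, then $(M_Z,b_Z)$ is balanced and $d(M_Z)=d$. Every balanced quadratic module is similar to one of this form.
\item[(b)] For balanced sets $Z,Z'\subseteq\PP^3_k$ the following are equivalent:
\begin{enumerate}
\item[(i)] $(M_Z,b_Z)$ and $(M_{Z'},b_{Z'})$ are similar;
\item[(ii)] $Z$ and $Z'$ are evenly linked in $\PP^3_k$;
\item[(iii)] $J_ZR$ and $J_{Z'}R$ are linked in $R$.
\end{enumerate}
\end{enumerate}
\end{thm}

Clearly (ii) implies (iii), by adjoining $\underline y$ to each regular sequence. We prove (iii)$\Rightarrow$(i) in this section, and the rest in Section 4. First we note what the theorem says over an algebraically closed field.

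\begin{cor}\label{closed}
If $k$ is algebraically closed, then balanced sets $Z,Z'$ are linked if and only if $M_Z\cong M_{Z'}$ as graded modules.
\end{cor}
\begin{proof}
Two forms $b,b'$ on the same module satisfy $b'(u,v)=b(hu,v)$ for a self-adjoint graded automorphism $h$. Some polynomial $r$ in $h$ has $r^2=h$, and then $b'(u,v)=b(ru,rv)$.
\end{proof}

We now compute the effect of two general links of least degree.

\begin{prop}\label{twolinks}
Let $Z$ be $d$-balanced. Three general forms in $(I_Z)_d$ define a reduced complete intersection. Let $X\supseteq Z$ be any reduced complete intersection of three forms of degree $d$, and let $Y$ be the residual set.
\begin{enumerate}
\item[(a)] The ideal $I_Y$ has initial degree $d$, and $\dim (I_Y)_d=4$.
\item[(b)] Three general forms in $(I_Y)_d$ link $Y$ to a $d$-balanced set $Z''$. It has the same Hilbert function as $Z$, and $(M_{Z''},b_{Z''})$ is similar to $(M_Z,b_Z)$.
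\end{enumerate}
\end{prop}
\begin{proof}
The linear system $(I_Z)_d$ has the reduced base scheme $Z$, so the first assertion follows from Bertini's theorem. By linkage and \eqref{perp},
\begin{equation}\label{canon}
I_Y/I_X\cong\omega_A(4-3d)\cong A^\perp(-d).
\end{equation}
This proves (a). The additional form of degree $d$ corresponds to $1\in A^\perp$. It therefore generates the sheaf associated to $I_Y/I_X$, so it vanishes at no point of $Z$. Hence $(I_Y)_d$ has base scheme $Y$, and three general forms in it define a reduced complete intersection $X''=Y\sqcup Z''$.

Choose a basis $f_1,\dots,f_4$ of $(I_Y)_d$ with
$$I_X=(f_1,f_2,f_3),\qquad I_{X''}=(f_1,f_2,f_4).$$
The curve $C=V(f_1,f_2)$ is smooth along $X\cup X''$. On $C$, the form $f_3$ has simple zeros exactly at $Y\sqcup Z$, and $f_4$ has simple zeros exactly at $Y\sqcup Z''$. The sets $Z$ and $Z''$ are disjoint, as the four forms define $Y$.

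Modulo $(f_1,f_2)$ we have $I_Z=f_3I_Y^{-1}$ and $I_{Z''}=f_4I_Y^{-1}$. Thus $I_Z/(f_1,f_2)\cong I_{Z''}/(f_1,f_2)$ as graded modules. It follows that $I_{Z''}$ is generated in degree $d$ and has the Hilbert function of $I_Z$.

Since $\omega_C\cong\cO_C(2d-4)$, a local section $w$ of $\cO_C(2d-4)$ determines a differential $w\Omega$. For sections $w$ of degree $2d-4$ on $Z$ and on $Z''$, respectively, put
$$\lambda(w)=\sum_{p\in Z}\res_p\frac{wf_4\,\Omega}{f_3},\qquad
\lambda''(w)=\sum_{p\in Z''}\res_p\frac{wf_3\,\Omega}{f_4},$$
the sums being over geometric points. The poles are simple, so these functionals are well defined. They give perfect pairings because $f_4$ has no zero on $Z$ and $f_3$ has none on $Z''$.

Let $g\in I_Y$ and $s\in S$ be forms with $\deg sg=3d-4$. The differential $sg\Omega/f_3$ has poles only on $Z$, so the residue theorem on $C$ gives
$$\lambda(sg/f_4)=0.$$
Taking $g=f_4$ shows that $\lambda$ is the functional of Definition~\ref{defbal}. In the same way $\lambda''$ vanishes on forms of degree $2d-4$, so $Z''$ is $d$-balanced.

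The displayed equation also shows that $g\mapsto g/f_4$ maps $I_Y$ to $A^\perp(-d)$. The kernel is $I_X$, so the map is onto by \eqref{canon}. This, and the same argument for $Z''$, identify both $M_Z$ and $M_{Z''}$ with
$$\big(I_Y/(f_1,f_2,f_3,f_4)\big)(2d-2).$$
For $g,g'\in I_Y$ with $\deg gg'=4d-4$ we get
$$b_Z(g,g')=\sum_{p\in Z}\res_p\frac{gg'\,\Omega}{f_3f_4},\qquad
b_{Z''}(g,g')=\sum_{p\in Z''}\res_p\frac{gg'\,\Omega}{f_3f_4}.$$
This differential is regular along $Y$, where $g$ and $g'$ both vanish. By the residue theorem, $b_{Z''}=-b_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, {\rm (iii)}$\Rightarrow$\,{\rm (i)}]
Let $Z$ be $d$-balanced and $Z'$ be $d'$-balanced, and suppose that $e$ direct links join $J_ZR$ to $J_{Z'}R$. Let $\cC_0$ consist of the $d$-balanced sets in $\PP^3_K$ that have the Hilbert function of $Z$ and a quadratic module similar to $(M_Z,b_Z)_K$. Let $\cC_1$ consist of their residual sets in reduced complete intersections of three forms of degree $d$. By Proposition~\ref{twolinks}, Proposition~\ref{general} applies. It gives a deformation $\fB$ of $J_{Z'}R$ with $(\fB_P)^*=J_Y$, where $Y\in\cC_i$ and $i\equiv e\pmod2$.

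The finite $\fo$-modules $L_j=\cR/(\fB+P^{j+1})$ have special fibers $R/(J_{Z'}R+P^{j+1}R)$ and generic fibers $\cR_P/(\fB+P^{j+1})_P$. Writing $h$ for Hilbert functions, we obtain
\begin{equation}\label{semi}
\sum_{l\le j}h_{Z'}(l)\ \ge\ \sum_{l\le j}h_Y(l)\qquad\text{for all }j.
\end{equation}
If $e$ is odd, then \eqref{semi} shows that $I_{Z'}$ has no forms of degree less than $d$ and at most four independent forms of degree $d$. Hence $d'>d$. Reversing the chain gives $d>d'$, which is absurd. So $e$ is even and $h_Y=h_Z$. Reversing the chain now shows that equality holds in \eqref{semi}. Thus $d=d'$, and every $L_j$ is free over $\fo$.

It follows that $\mathcal A=\gr_P(\cR/\fB)$ is $\fo$-free, with special fiber $T/J_{Z'}$ and generic fiber $T_K/J_Y$. The $y_i$ vanish in $\mathcal A$, since they do so generically. So $\mathcal A$ defines a finite flat subscheme $\mathcal Z\subseteq\PP^3_\fo$ with fibers $Z'$ and $Y$. The modules $\mathcal B_j=H^0(\cO_{\mathcal Z}(j))$ are free and commute with base change. Each map $\mathcal A_j\to\mathcal B_j$ is injective on the special fiber, and hence split.

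The functionals on $\mathcal B_{2d-4}$ that kill $\mathcal A_{2d-4}$ therefore form a free module of rank one. A generator defines perfect pairings, because it does so on the special fiber. Thus $(\mathcal A^\perp/\mathcal A)(d-2)$ is an $\fo$-free quadratic module. Its special fiber is $(M_{Z'},b_{Z'})$. Its generic fiber is $(M_Y,b_Y)$, which is similar to $(M_Z,b_Z)_K$. There is an analogous family with $Z$ and $Z'$ exchanged.

Fix a graded vector space $W$ with the Hilbert function of $M_Z$. A quadratic module structure on $W$ is a point of the affine space of tuples consisting of four endomorphisms of degree one and a bilinear form. Similarity is the action of $G=\prod_jGL(W_j)\times\mathbb G_m$. Lemma~\ref{orbits} now gives (i).
\end{proof}

\section{Liaison of Lagrangian degeneracy loci}

In this section we finish the proof of Theorem~\ref{main}. We will see that the balanced sets with a given quadratic module are parametrized by Lagrangian subspaces of one quadratic space, and that moving along a line of Lagrangians is a double link.

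Let $(M,b)$ be a nonzero quadratic module with $\beta_{2j}=0$ for $j\ne2$, and put $d=d(M)$. Compute
$$V=\Tor_2^S(M,k)$$
as the homology of the Koszul complex $\bigwedge^\bullet S_1\otimes_k M$. After identifying $\bigwedge^4S_1$ with $k$, the rule
$$\langle e\otimes u,\,e'\otimes u'\rangle=(e\wedge e')\,b(u,u')$$
pairs the Koszul modules of degrees $i$ and $4-i$ perfectly. The differential is self-adjoint up to sign. So we obtain a nondegenerate symmetric form $q$ on $V$.

Let $F_\bullet$ be the minimal resolution of $M(2)$, so that $F_2=V\otimes S$. Let $E\subseteq V\otimes S$ be the image of $F_3$, and let $\cE\subseteq V\otimes\cO_{\PP^3}$ be its sheaf. The module $E$ is generated in positive degrees and is resolved by $F_4\to F_3$. Hence
$$H^0_*(\cE)=E,\qquad H^1_*(\cE)=0,\qquad \deg\cE=-2d.$$

\begin{lem}\label{lagr}
The sheaf $\cE$ is a Lagrangian subbundle of $V\otimes\cO_{\PP^3}$. In particular $V$ is hyperbolic, say of dimension $2n$.
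\end{lem}
\begin{proof}
The sheafification of $F_\bullet$ is exact, so $\cE$ is a subbundle. As $b$ identifies $M$ with a shift of $\Ext^4_S(M,S)$, the complex $F_\bullet$ is self-dual. Thus $\partial_2$ and $\partial_3$ have the same rank, and $\cE$ has rank $\frac12\dim V$.

The Koszul complex $G_\bullet$ of the elements $x_i\otimes1-1\otimes x_i$ on $M(2)\otimes_kS$ is a free resolution of $M(2)$. It contains $F_\bullet$ as a direct summand. Extend $\langle\ ,\ \rangle$ to an $S$-bilinear pairing on $G_\bullet$. The differential is again self-adjoint up to sign, so $\langle\partial a,\partial a'\rangle=\pm\langle a,\partial^2a'\rangle=0$ for $a,a'\in F_3$. On $F_2=V\otimes S$ the pairing has constant coefficients for reasons of degree, and modulo $(\underline x)$ it is $q$. Hence $\cE$ is isotropic. Its fiber at a rational point is a Lagrangian subspace of $V$.
\end{proof}

For a subspace $U\subseteq V$ put
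$$\Phi(U)=\coker\big(E\lra (V/U)\otimes S\big).$$
If $\Lambda\subseteq V$ is Lagrangian, the parity of $\dim(\cE_p\cap\Lambda)$ does not depend on the geometric point $p$. It is odd for exactly one of the two families of Lagrangians. We call $\Lambda$ {\em admissible} if $\dim(\cE_p\cap\Lambda)=1$ for all but finitely many $p$. This is an open condition on that family.

The next lemma is an instance of the construction in \cite{EPW}.

\begin{lem}\label{locus}
If $\Lambda$ is admissible, then $d$ is a positive integer and $\Phi(\Lambda)\cong I_\Lambda(d)$, where $I_\Lambda$ is the saturated ideal of a nonempty finite scheme $Z_\Lambda$. There is a resolution
\begin{equation}\label{resol}
0\lra F_4\oplus S(-d)\lra F_3\lra (V/\Lambda)\otimes S\lra I_\Lambda(d)\lra0 .
\end{equation}
A general $\Lambda$ in the odd family is admissible, and $Z_\Lambda$ is then reduced.
\end{lem}
\begin{proof}
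Let $\psi:\cE\to(V/\Lambda)\otimes\cO$ be the natural map. Its corank at $p$ is $\dim(\cE_p\cap\Lambda)$. If $n$ is even, add a hyperbolic plane to $V$, with one of its isotropic lines added to $\cE$ and the other to $\Lambda$. This changes neither the kernel nor the cokernel of $\psi$. Locally, $\cE$ and $\Lambda$ then have a common Lagrangian complement, so $\psi$ is represented by an alternating matrix of odd size \cite[Section 2]{EPW}. Its submaximal Pfaffians define a finite scheme $Z_\Lambda$, and by \cite{BE} there is an exact sequence
$$0\lra\cO(-a')\lra\cE\stackrel{\psi}{\lra}(V/\Lambda)\otimes\cO\lra\mathcal I_{Z_\Lambda}(a)\lra0$$
for some integers $a,a'$. Away from $Z_\Lambda$, the kernel $\cE\cap\Lambda$ is dual to the cokernel $V/(\cE+\Lambda)$. Hence $a=a'$, and comparing degrees gives $a=d$.

Since $H^1_*(\cE)=H^1_*(\cO)=H^2_*(\cO)=0$, the sequence stays exact on twisted global sections. This gives \eqref{resol}. The injection $S(-d)\to E$ forces $d>0$, so $I_\Lambda$ is generated in positive degree and $Z_\Lambda$ is nonempty.

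In the variety of Lagrangians, the Pfaffian locus of those meeting a fixed $\Lambda$ in dimension at least three has codimension three. It is smooth outside a subset of codimension ten. The last assertion thus follows from Kleiman's transversality theorem \cite{K}, applied to the map $p\mapsto\cE_p$. Rational points are dense in each family because $V$ is hyperbolic.
\end{proof}

Since $E$ has no elements of degree zero, \eqref{resol} identifies $V/\Lambda$ with $(I_\Lambda)_d$.

\begin{prop}\label{connect}
Assume $n\ge5$. If $\Lambda$ and $\Lambda'$ are admissible, then $Z_\Lambda$ and $Z_{\Lambda'}$ are evenly linked.
\end{prop}
\begin{proof}
Call an isotropic subspace $N$ of dimension $n-2$ {\em regular} if $\cE_p\cap N=0$ outside a set of dimension at most one. This is an open condition, and it says that $\Phi(N^\perp)$ has Krull dimension at most two. If $N$ lies in an admissible $\Lambda$, and $f_1,f_2$ is a basis of $N^\perp/\Lambda\subseteq(I_\Lambda)_d$, then
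$$\Phi(N^\perp)\cong\big(I_\Lambda/(f_1,f_2)\big)(d).$$
So $N$ is regular exactly when $f_1,f_2$ is a regular sequence. In that case $(f_1,f_2)$ is the annihilator of $\Phi(N^\perp)$. A general subspace of codimension two in $\Lambda$ is regular, since $I_\Lambda$ has height three and is generated in degree $d$.

Suppose first that $\Lambda\cap\Lambda'$ contains a regular $N$. Then $I_\Lambda$ and $I_{\Lambda'}$ both contain the annihilator $(f_1,f_2)$ of $\Phi(N^\perp)$, and their images in $S/(f_1,f_2)$ are isomorphic. Choose $f_3\in(I_\Lambda)_d$ regular on $S/(f_1,f_2)$, and let $f_4\in(I_{\Lambda'})_d$ correspond to it. The isomorphism is multiplication by $f_4/f_3$, and $f_4$ is also regular. Hence
$$(f_1,f_2,f_3):I_\Lambda=(f_1,f_2,f_4):I_{\Lambda'}.$$
This ideal is proper because $n>3$, so we have a double link.

In general, $\Lambda$ and $\Lambda'$ belong to the same family, so they have a common Lagrangian complement. The Lagrangians transversal to this complement are the graphs $\Lambda_a$ of the elements $a$ of the vector space $\mathbb A$ of alternating forms on $\Lambda$. If $\beta\in\mathbb A$ has rank two, then the graph $N(a,\beta)$ of $a$ over $\ker\beta$ lies in $\Lambda_{a+\tau\beta}$ for every $\tau\in k$.

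Write $\Lambda=\Lambda_a$ and $\Lambda'=\Lambda_{a'}$. General forms of rank two span $\mathbb A$. So there is a basis $\beta_1,\dots,\beta_m$ of $\mathbb A$, consisting of forms of rank two, such that all $N(a,\beta_j)$ and $N(a',\beta_j)$ are regular. Put $a_j=a+\tau_1\beta_1+\dots+\tau_j\beta_j$. The conditions that every $\Lambda_{a_j}$ be admissible and every $N(a_{j-1},\beta_j)$ be regular are open in $(\tau_1,\dots,\tau_m)$, and they hold at the origin. By the previous paragraph, $Z_\Lambda$ is evenly linked to $Z_{\Lambda_{a''}}$ for general $a''\in\mathbb A$. The same is true of $Z_{\Lambda'}$.
\end{proof}

To compare $M$ with $M_Z$ we use the following remark. Let $Z$ be a set of points, with $A\subseteq B$ as before. Some linear form is a unit in $B$, so $\Ext^i_S(M,B)=0$ for all $i$. Also $\Ext^i_S(M,S)=0$ for $i<4$. Hence, naturally in $M$,
\begin{equation}\label{ext}
\Hom_S(M,B/A)\cong\Ext^1_S(M,A)\cong\Ext^2_S(M,I_Z).
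\end{equation}
A graded map $\theta:M(2)\to(B/A)(d)$ thus corresponds to an extension
$$0\lra A\lra A'\lra M(2-d)\lra0,$$
pulled back from $B\to B/A$, and to a cocycle $\xi:F_2\to I_Z(d)$. Lift $\xi$ to a map from $F_{\bullet+2}$ to the resolution of $I_Z(d)$. Up to sign and shift, it induces the connecting maps $\Tor_{i+1}(M,k)\to\Tor_i(A,k)$ of the extension for $i\ge1$.

\begin{prop}\label{toLagr}
Let $Z$ be a $d$-balanced set. Then $(M_Z,b_Z)$ is balanced with $d(M_Z)=d$. The kernel $\Lambda_Z$ of the connecting map
$$V=\Tor_2(M_Z,k)\lra\Tor_1(A,k)$$
of the extension $A\subseteq A^\perp$ is an admissible Lagrangian, and $Z=Z_{\Lambda_Z}$.
\end{prop}
\begin{proof}
The space $\Tor_1(A,k)$ lies in degree $d$ and has dimension $n\ge5$, and $\Tor_2(A,k)$ lies in degrees greater than $d$. By \eqref{tordual}, $\Tor_2(A^\perp,k)$ lies in degree $d$ and has dimension $n$, and $\Tor_1(A^\perp,k)$ lies in degrees less than $d$. So $\Tor_i(A,k)\to\Tor_i(A^\perp,k)$ is zero for $i=1,2$. We obtain an exact sequence
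$$0\lra\Tor_2(A^\perp,k)\lra\Tor_2(A^\perp/A,k)\lra\Tor_1(A,k)\lra0,$$
and $\Tor_3(A^\perp/A,k)\to\Tor_2(A,k)$ is onto. In particular $\beta_{2j}(M_Z)=0$ for $j\neq2$, $\dim V=2n$ and $\dim\Lambda_Z=n$.

The elements of $\Lambda_Z$ are represented by Koszul cycles in $\bigwedge^2S_1\otimes A^\perp$. Let $z,z'$ be two such cycles. The Koszul algebra $\bigwedge^\bullet S_1\otimes B$ is exact, so $z=\partial w$ with $w\in\bigwedge^3S_1\otimes B$. Then $zz'=\partial(wz')=0$, because $\bigwedge^5S_1=0$. Hence $q(z,z')=\lambda(zz')=0$, and $\Lambda_Z$ is Lagrangian.

Let $\xi:V\otimes S\to I_Z(d)$ be the cocycle of the extension. It induces an isomorphism $V/\Lambda_Z\to(I_Z)_d$. The surjectivity on $\Tor_3$ says that the image of $F_3$ generates all the syzygies of $I_Z$. Thus $\Phi(\Lambda_Z)\cong I_Z(d)$. This sheaf has rank one at every point outside $Z$, so $\Lambda_Z$ is admissible. By Lemma~\ref{locus}, $I_Z(d)\cong I_{\Lambda_Z}(d(M_Z))$. Both ideals have height three, so they are equal and $d(M_Z)=d$. We already know that $(M_Z)_j=0$ for $|j|\ge d-2$.
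\end{proof}

\begin{prop}\label{realize}
Let $(M,b)$ be balanced, and let $\Lambda$ be admissible with $Z=Z_\Lambda$ reduced. Then $Z$ is $d$-balanced, and $(M_Z,b_Z)$ is similar to $(M,b)$.
\end{prop}
\begin{proof}
As $M_j=0$ for $j\ge d-2$, the generators of $F_3$ and $F_4$ have degrees less than $d$. So \eqref{resol} is minimal, and $I_Z$ is minimally generated by $n\ge5$ forms of degree $d$. Dualizing \eqref{resol} shows that $(\omega_A)_{4-2d}$ is spanned by one element $\lambda$, and that $\omega_A/A\lambda$ is a shift of $\Ext^4_S(M,S)$. This quotient has finite length, so $\lambda$ generates $\omega_Z$ at every point and its pairings are perfect. Thus $Z$ is $d$-balanced, and $M_Z$ has the same length as $M$.

The map $\xi:V\otimes S\to\Phi(\Lambda)=I_Z(d)$ is a cocycle. Let $\theta$ and $A'$ correspond to it under \eqref{ext}. The connecting map $\Tor_4(M,k)\to\Tor_3(A,k)$ is induced by the inclusion of $F_4$ in $F_4\oplus S(-d)$, so it is injective. Hence $\Tor_4(A',k)=0$, and $A'$ has positive depth. The kernel of $A'\to B$ has finite length, so it is zero. Therefore $\theta$ is injective.

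Since $M_{d-2}=0$, we have $A'_{2d-4}=A_{2d-4}$. So $\lambda$ vanishes on $A'_{2d-4}$, which means that $A'\subseteq A^\perp$. By comparing lengths, $\theta$ is an isomorphism of $M$ onto $M_Z$. We use it to identify the two modules. Then $\Lambda=\Lambda_Z$.

Write $b_Z(u,v)=b(hu,v)$, where $h$ is a graded automorphism of $M$. It acts on $V$, and $h\otimes1$ preserves $E$. By Proposition~\ref{toLagr}, $\Lambda$ is isotropic for the form $q(h\,\cdot\,,\cdot)$ defined by $b_Z$. Hence $h\Lambda\subseteq\Lambda^\perp=\Lambda$. So $h$ induces an endomorphism of degree zero of $\Phi(\Lambda)=I_Z(d)$, which must be a scalar $\gamma$. Then $\xi\circ(h-\gamma)=0$, and the naturality of \eqref{ext} gives $\theta\circ(h-\gamma)=0$. Thus $h=\gamma$ and $b_Z=\gamma b$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Part (a) follows from Proposition~\ref{toLagr}, Lemma~\ref{locus} and Proposition~\ref{realize}. For (i)$\Rightarrow$(ii), a similarity between the quadratic modules of $Z$ and $Z'$ identifies their spaces $V$, their modules $E$, and their forms $q$ up to a scalar. By Proposition~\ref{toLagr}, $Z$ and $Z'$ then come from two admissible Lagrangians in the same $V$. They are evenly linked by Proposition~\ref{connect}.
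\end{proof}

\section{Liaison and field extensions}

We now apply the classification to compare liaison over different fields.

\begin{thm}\label{descent}
Let $3\le c\le r$. There are reduced arithmetically CM subschemes $X,X'\subseteq\PP^r_\QQ$ of codimension $c$, each a union of eleven rational linear spaces, with the following properties for every field $k$ of characteristic zero.
\begin{enumerate}
\item[(a)] If $-1$ is a sum of two squares in $k$, then $X_k$ and $X'_k$ are evenly linked.
\item[(b)] Otherwise $X_k$ and $X'_k$ are not linked. For $r=c$, their ideals are not even linked in the power series ring $R$.
\end{enumerate}
\end{thm}

In particular, linkage of radical CM ideals of height $c$ does not descend from $\CC[[\underline x,\underline y]]$ to $\RR[[\underline x,\underline y]]$. The ideal $\int I$ cannot separate these real classes, since it commutes with flat extension \cite[Theorem 2.6]{JM}. Before proving the theorem we show that no module can separate them either. Call two graded modules {\em stably equivalent} if they become isomorphic after a shift and the addition of finitely generated graded free summands.

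\begin{cor}\label{norao}
Let $3\le c\le r$. For $k=\RR$ and $k=\CC$, assign to each reduced arithmetically CM subscheme $X\subseteq\PP^r_k$ of codimension $c$ a finitely generated graded module $N(X)$ over the coordinate ring of $\PP^r_k$. Assume, up to stable equivalence, that $N(X)$ depends only on the even liaison class of $X$, and that $N(X_\CC)$ is $N(X)\otimes_\RR\CC$ for real $X$. Then there are real subschemes that have stably equivalent modules and are not linked.
\end{cor}
\begin{proof}
Take $X,X'$ as in Theorem~\ref{descent}, over $\RR$. The modules $N(X)\otimes\CC$ and $N(X')\otimes\CC$ are stably equivalent. Restricting scalars, so are $N(X)^{\oplus2}$ and $N(X')^{\oplus2}$. By the Krull--Schmidt theorem for graded modules, so are $N(X)$ and $N(X')$.
\end{proof}

The same argument applies to any family of such modules at once, for example to all the invariants $H^i_\fm(\omega\otimes I)$ after taking graded duals.

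Theorem~\ref{descent} rests on the smallest case of the classification. Let $Z\subseteq\PP^3$ be a set of eleven points, no ten of whose geometric points lie on a quadric. Then $Z$ satisfies condition (a) of Definition~\ref{defbal} with $d=3$. Let $q_Z$ be the quadratic form $u\mapsto\lambda(u^2)$ on the eleven-dimensional space $B_1$. Suppose that the points are rational, and view their coordinate vectors as linear forms $\ell_1,\dots,\ell_{11}$. Up to a scalar there is one relation $\sum\lambda_i\ell_i^2=0$, and
$$q_Z\cong\langle\lambda_1,\dots,\lambda_{11}\rangle.$$
We write $\HH$ for the hyperbolic plane, and refer to \cite{L} for quadratic forms.

\begin{thm}\label{eleven}
Consider the sets of eleven points in $\PP^3_k$ with no ten on a quadric.
\begin{enumerate}
\item[(a)] They are $3$-balanced. Two of them, $Z$ and $Z'$, are linked if and only if $q_Z$ and $q_{Z'}$ are similar.
\item[(b)] Their liaison classes are in bijection with the similarity classes of nondegenerate ternary forms, that is, with the isomorphism classes of smooth conics over $k$. Each class contains a set of eleven rational points.
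\end{enumerate}
In particular there is one class if $k$ is algebraically closed, there are two if $k=\RR$, and there are infinitely many if $k=\QQ$.
\end{thm}
\begin{proof}
The Hilbert function of $A$ is $1,4,10,11,11,\dots$. So $I_Z$ contains no quadric and nine independent cubics. The module $A^\perp/A$ is $k^3$ in degree one, so its $\Tor_2$ lies in degree three. By \eqref{tordual}, $\Tor_1(A^\perp,k)_j=0$ for $j\ge3$. The exact sequence
$$\Tor_2(A^\perp/A,k)\lra\Tor_1(A,k)\lra\Tor_1(A^\perp,k)$$
now shows that $I_Z$ is generated by cubics. Hence $Z$ is $3$-balanced.

The subspace $A_1\subseteq B_1$ is isotropic of dimension four, so $q_Z\cong4\HH\perp b_Z$. By Witt cancellation, $q_Z$ and $q_{Z'}$ are similar exactly when the ternary forms $b_Z$ and $b_{Z'}$ are. Part (a) follows from Theorem~\ref{main}.

Given a ternary form $b$, write $4\HH\perp b\cong\langle\lambda_1,\dots,\lambda_{11}\rangle$. A basis of an isotropic four-dimensional subspace of $k^{11}$ gives an $11\times4$ matrix whose rows $\ell_i$ satisfy $\sum\lambda_i\ell_i^2=0$. The variety of these subspaces is geometrically irreducible and contains a dense affine cell over $k$. It is an open condition that any ten of the $\ell_i^2$ be independent. This condition is nonempty over $\bar k$: take eleven general points, and rescale their coordinate vectors so that the relation has coefficients $\lambda_i$. So it holds at some rational point, which proves (b).
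\end{proof}

\begin{example}\label{explicit}
Let $Z_p$ consist of the ten points $e_i$ and $e_i+e_j$, together with $p=(p_0:\dots:p_3)$. Put $\sigma=\sum p_i$. The ten squares $X_i^2$ and $(X_i+X_j)^2$ are a basis of the quadratic forms, and
$$\Big(\sum_i p_iX_i\Big)^2=\sum_{i<j}p_ip_j(X_i+X_j)^2+\sum_ip_i(2p_i-\sigma)X_i^2 .$$
So no ten points lie on a quadric provided that $p_i\neq0$ and $2p_i\ne\sigma$ for all $i$. Using $\langle2,2\rangle\cong\langle1,1\rangle\cong\langle5,5\rangle$ over $\QQ$, we find
\begin{align*}
p=(1:1:1:1):&\qquad q_{Z_p}\cong\langle-1\rangle\perp6\langle1\rangle\perp4\langle-2\rangle\cong4\HH\perp\langle1,1,-1\rangle,\\
p=(4:1:1:1):&\qquad q_{Z_p}\cong\langle-1\rangle\perp7\langle1\rangle\perp3\langle-5\rangle\cong4\HH\perp\langle5,5,5\rangle .
\end{align*}
Isotropic ternary forms make up one similarity class. Hence the two sets are linked over $k$ if and only if $\langle1,1,1\rangle$ is isotropic, that is, if and only if $-1$ is a sum of two squares in $k$.
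\end{example}

\begin{proof}[Proof of Theorem~\ref{descent}]
Let $Z,Z'$ be the two sets of Example~\ref{explicit}. Let $X,X'$ be defined by the extensions of $J_Z,J_{Z'}$ to $T[z_1,\dots,z_{r-c}]$. Part (a), and part (b) for $r=c$, follow from the example and Theorem~\ref{main}.

Suppose that $r>c$ and that a chain of links joins $X_k$ to $X'_k$. Substitute general linear forms of $T$ for the $z_i$. The finitely many regular sequences of the chain remain regular. By Lemma~\ref{deform} we obtain a chain of links from $J_Z$ to $J_{Z'}$, and we are back in the case $r=c$.
\end{proof}

Ternary forms play no special role.

\begin{cor}\label{forms}
Let $s\ge3$. To each nondegenerate quadratic form $b$ of dimension $s$ over $k$ one can assign a set $Z_b$ of $2\binom{s+1}{3}+s$ points in $\PP^3_k$, in such a way that $Z_b$ and $Z_{b'}$ are linked over an extension field $k'$ if and only if $b$ and $b'$ are similar over $k'$.
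\end{cor}
\begin{proof}
The module $M=k^s$, placed in degree zero, has $\beta_{22}=6s$ and $d(M)=s$. So $(M,b)$ is balanced, and Theorem~\ref{main} applies over $k$ and over $k'$. The number of points is $\dim B_{s-2}=2\dim S_{s-2}+s$.
\end{proof}

We finish by showing that liaison over $\QQ$ is not determined by the completions of $\QQ$.

\begin{thm}\label{hasse}
There are two sets of points in $\PP^3_\QQ$ that are linked over $\RR$ and over $\QQ_p$ for every prime $p$, but are not linked over $\QQ$.
\end{thm}
\begin{proof}
Let $D=\QQ(\sqrt{13})\times\QQ(\sqrt{17})\times\QQ(\sqrt{221})$, and let $\eta=(\sqrt{13},\sqrt{17},\sqrt{221})\in D$. The element $\eta$ has six distinct conjugates. Regard
$$M=\Big(D[x_0,\dots,x_3]/(x_0^2+\eta x_1x_2,\ x_1^2,\ x_2^2,\ x_3^2)\Big)(2)$$
as a module over $S=\QQ[x_0,\dots,x_3]$. Over $\overline\QQ$ it is a direct sum of six shifted complete intersections of quadrics. So $M$ lives in degrees $-2,\dots,2$, its $\Tor_2$ lies in degree two, and $\beta_{22}=36$, $\beta_{34}=24$, $\beta_{46}=6$. Thus $d(M)=12$. The six summands are cyclic, with the same Hilbert function and distinct annihilators, so there are no nonzero maps of degree zero between different ones. Hence, for every field $k\supseteq\QQ$, the ring of graded endomorphisms of $M_k$ is $D\otimes k$.

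Let $\epsilon$ be a $D$-linear isomorphism from the socle of the algebra onto $D$, extended by zero in the other degrees. For a unit $\delta\in D$, the form $b_\delta(u,v)=\operatorname{Tr}_{D/\QQ}(\delta\,\epsilon(uv))$ makes $M$ a balanced quadratic module. By the description of the endomorphisms, $b_1$ and $b_\delta$ are similar over $k$ if and only if $\gamma\delta$ is a square in $D\otimes k$ for some $\gamma\in k^*$. Take $\delta=(17,1,1)$. By Theorem~\ref{main}, it suffices to show that such a $\gamma$ exists over every completion but not over $\QQ$.

In each completion one of $13$, $17$, $221$ is a square. Indeed, $17$ is a square in $\RR$, $\QQ_2$ and $\QQ_{13}$, and $13$ is a square in $\QQ_{17}$. At any other prime the product of the three Legendre symbols is $1$. If $13$ is a square, take $\gamma=17$. If $17$ or $221$ is a square, take $\gamma=1$.

Over $\QQ$, the number $\gamma$ would be a square in both $\QQ(\sqrt{17})$ and $\QQ(\sqrt{221})$, and hence a square in $\QQ$. Then $17$ would be a square in $\QQ(\sqrt{13})$, which is false.
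\end{proof}

\end{document}
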